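# Photon-optimal tomography of linear optical processes based on Gaussian states and binary detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many photons are needed to reconstruct an unknown $M$-mode passive optical process with mean loss $\gamma$. For a root-mean-square error $\epsilon$ in the normalized transfer matrix, the optimal number is of order $M^2(\gamma/\epsilon^2+1/\epsilon)$. When $\epsilon\ll\gamma$ it equals $\gamma M^2/\epsilon^2$ to leading order, including the coefficient. Displaced two-mode squeezed vacua and $M$ on–off detectors attain these values without prior knowledge of the process. The matching lower bounds hold for all probe states, ancillas and adaptive strategies. Inefficiency and thermal noise of the detectors change the cost only by a constant factor.

## I. Introduction

Quantum process tomography (QPT) of a fragile optical sample is limited by the number $N$ of photons sent into it. Classical light gives an error of order $N^{-1/2}$, while nonclassical light can reach the Heisenberg scaling $N^{-1}$. Zhang *et al.* [1] combined a two-mode squeezed vacuum (TMSV) with parity detection to estimate a polarization rotation, obtaining the sensitivity $1/[2\sqrt{\bar n(\bar n+2)}]$ with $\bar n$ photons per pulse. That result concerns one parameter near a known working point. Under any nonzero loss, the Fisher information of the parity signal stays bounded as $\bar n$ grows.

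Later work has addressed these restrictions separately. The best Gaussian probe for one parameter of a lossless circuit is known [2,3], and Gaussian strategies can estimate one phase over its full period [4]. Heisenberg scaling has been shown, in the local Cramér–Rao sense, for lossless two-channel networks [5] and for several parameters of a lossless scatterer [6]. With loss, the ultimate limits are known for phase alone [7] and for transmissivity alone [8]. For the two together there is a tradeoff [9], and Ref. [10] gives numerical and analytical evidence that it persists for optimized probes.

Complete transfer matrices can be reconstructed with coherent or heralded light [11,12], but only with shot-noise scaling. A recent review lists the tomography of non-unitary Gaussian channels as open [13]. In finite dimension $M$, a unitary can be learned with $\Theta(M^2/\epsilon)$ queries by deep coherent circuits [14], and the query complexity of channels of given Kraus rank is also known [15]. These results count queries, and do not cover multiphoton pulses or give the dependence on optical loss.

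In this paper we solve the problem for arbitrary passive processes, globally and at finite photon number. With the definitions of Sec. II, we prove

$$
N_{\rm opt}=\Theta\!\left(\frac{\gamma M^2}{\epsilon^2}+\frac{M^2}{\epsilon}\right)\quad(\epsilon\le 0.1),\qquad
N_{\rm opt}=\frac{\gamma M^2}{\epsilon^2}\Big[1+O\big((\epsilon/\gamma)^{1/4}\big)\Big]\quad(\epsilon/\gamma\to0). \tag{1}
$$

All implied constants are independent of $M$, $\gamma$ and $\epsilon$. Both statements are attained with Gaussian states and binary detection.

Several ingredients come from earlier work. Undoing the squeezing before detection is the principle of the SU(1,1) interferometer [16] and of nulling receivers [17], and adaptive unsqueezing has been used for state tomography [18]. Halving the error in stages, with a schedule of failure probabilities, follows Refs. [14,19]. The lower bounds build on the Young-diagram treatment of unitary estimation [20], on bounds of right-logarithmic-derivative type [21], on channel purification [7], and on the van Trees method [22].

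## II. Fundamental principle

A passive process maps a coherent state $|\alpha\rangle$, $\alpha\in\mathbb C^M$, to $|T\alpha\rangle$. The transfer matrix is a contraction, $\|T\|\le1$. For $M=2$ it is the Jones matrix, which includes rotation, birefringence and polarization-dependent loss. Define

$$
G=1-TT^\dagger,\qquad \gamma(T)=\frac{\operatorname{tr}G}{M},\qquad d(S,T)=\frac{\|S-T\|_F}{\sqrt M},
$$

where $\|\cdot\|_F$ is the Frobenius norm. Any two contractions satisfy $|\gamma(S)-\gamma(T)|\le2d(S,T)$.

A *strategy* uses the process a finite number of times, with arbitrary states, ancillas and intermediate operations, and returns an estimate $\tilde T$. Its *cost* is the mean number of photons entering the process, summed over all uses. Idlers and local oscillators are not counted. It has *accuracy* $\epsilon$ if $\mathbb E\,d(\tilde T,T)^2\le\epsilon^2$. We write $N_{\rm opt}$ for the least worst-case cost of accuracy $\epsilon$ on all $T$ with $\gamma(T)\le\gamma$.

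Our probe consists of $M$ TMSV pairs with $n$ photons per arm. The signals $\hat a$ are displaced by $\alpha$ and sent through the process, while the idlers $\hat\imath$ are kept. In terms of vacuum modes $\hat u,\hat w,\hat v$, with daggers taken componentwise,

$$
\hat a=\alpha+\sqrt{n+1}\,\hat u+\sqrt n\,\hat w^\dagger,\qquad
\hat\imath=\sqrt{n+1}\,\hat w+\sqrt n\,\hat u^\dagger,\qquad
\hat b=T\hat a+G^{1/2}\hat v .
$$

Let the contraction $S$ be the current estimate, and put $t=n/(n+1)$. The receiver forms the canonical modes

$$
\hat c=Q^{-1/2}\big(\hat b-\sqrt t\,S\,\hat\imath^\dagger-S\alpha\big),\qquad Q=1-tSS^\dagger .
$$

If $S=W_1\operatorname{diag}(s_j)W_2^\dagger$, this is done by applying $W_1^\dagger$ to the signals and $W_2^{\mathsf T}$ to the idlers, then $M$ two-mode squeezers with $\tanh$-parameters $\sqrt t\,s_j$, and finally $W_1$ and a displacement.

With $\Delta=T-S$ and $A=Q^{-1/2}\Delta$, substitution gives

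$$
\hat c=A(\alpha+\sqrt n\,\hat w^\dagger)+Q^{-1/2}\big[(\sqrt{n+1}\,T-\sqrt{tn}\,S)\hat u+G^{1/2}\hat v\big].
$$

The last term annihilates the vacuum. Thus $\hat c$ is Gaussian, with mean $A\alpha$, normally ordered covariance $nAA^\dagger$, and no anomalous correlations. Its state is exactly the mixture of coherent states

$$
|Ax\rangle,\qquad x=\alpha+\sqrt n\,\xi , \tag{2}
$$

where $\xi$ is a standard complex Gaussian vector. The receiver therefore sees classical light carrying the error $\Delta$ amplified by $Q^{-1/2}$. We will use

$$
Q\ge\frac1{n+1},\qquad q\equiv\frac{\operatorname{tr}Q}{M}\le\gamma(S)+\frac1{n+1}. \tag{3}
$$

For each pulse, draw $\alpha$ with independent complex Gaussian entries of variance $m$. Also draw a Haar-random orthonormal basis $r_1,\dots,r_M$ and independent uniform phases $\phi_j$. Displace the mode $r_j^\dagger\hat c$ by $\sqrt\ell\,e^{i\phi_j}$, with $\ell\le1$, and send it to an on–off detector. From the outcomes $k_j\in\{0,1\}$ form

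$$
y_j=\frac{k_je^{i\phi_j}}{\sqrt\ell},\qquad \tilde\Delta=\frac1m\,Q^{1/2}\Big(\sum_jr_jy_j\Big)\alpha^\dagger .
$$

Appendix A shows that, with $s=(m+n)(n+1)\,d(S,T)^2$,

$$
\|\mathbb E\tilde\Delta-\Delta\|_F\le(\ell+4s)\|\Delta\|_F,\qquad
\mathbb E\|\tilde\Delta\|_F^2\le\frac{M^2q}{m}\Big(1+\frac{12s}{\ell}\Big). \tag{4}
$$

A *round* with parameters $(S,\rho,\delta)$, where $\rho>0$ and $0<\delta\le1/20$, consists of $L$ pulses with

$$
\ell=\delta^2,\qquad n+1=\max\Big\{1,\frac{\delta^2}{\rho}\Big\},\qquad m+n=\frac{\delta^3}{(n+1)\rho^2},\qquad L=\Big\lceil\frac{Mq}{m\delta^2\rho^2}\Big\rceil .
$$

Add the average of the $L$ matrices $\tilde\Delta$ to $S$, and project the sum in Frobenius norm onto the convex set $\{X:\|X\|\le1,\ d(X,S)\le\rho\}$. Call the result $S'$.

If $d(S,T)\le\rho$, then $s\le\delta^3$ and the projection cannot increase the error. Equation (4) then gives

$$
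\mathbb E\,d(S',T)^2\le4\delta^4\rho^2+(1+12\delta)\delta^2\rho^2\le(1+13\delta)\,\delta^2\rho^2 . \tag{5}
$$

The parameters satisfy $n\le\delta(m+n)$, $m+n\le\delta/\rho$ and $1/(n+1)\le\rho/\delta^2$. Whether or not $d(S,T)\le\rho$, the round therefore costs

$$
LM(m+n)\le M^2\Big[\frac{\gamma(S)}{(1-\delta)\delta^2\rho^2}+\frac{2}{\delta^4\rho}\Big]. \tag{6}
$$

Starting from $S=0$ and halving $\rho$ repeatedly gives the following result, proved in Appendix B.

**Theorem 1.** *There is an absolute constant $C$ with the following property. For all $M$, $\epsilon>0$ and $0<\delta\le1/20$, a strategy made of the rounds above has accuracy $\epsilon$ for every contraction $T$, at cost*

$$
N\le M^2\Big[(1+C\delta)\frac{\gamma(T)}{\epsilon^2}+\frac{C}{\delta^3\epsilon}\Big]. \tag{7}
$$

The strategy does not need to know $\gamma(T)$, and each pulse crosses the sample only once.

## III. Lossless situation

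For unitary $T$, Eq. (7) gives $N=O(M^2/\epsilon)$. This is Heisenberg scaling in the total photon number, for all $M^2$ parameters at once and over their whole range.

The constant $C$ is large, so we also give a variant with small explicit constants, which uses heterodyne detection and a known bound $\gamma(T)\le\gamma$. Send $M$ pulses, displacing only the $k$th mode of the $k$th pulse, by $\sqrt{mM}$. This costs $M^2(m+n)$ photons.

By Eq. (2), the $k$th heterodyne outcome multiplied by $(Q/mM)^{1/2}$ is an unbiased estimate of the $k$th column of $\Delta$. After projection onto the contractions, the updated estimate obeys

$$
\mathbb E\,[d(S',T)^2\mid S]\le\frac{q+n\,d(S,T)^2}{m}.
$$

Suppose $\mathbb E\,d(S,T)^2\le4\sigma^2$, and take $n=\max\{0,1/(2\sigma)-1\}$. Equation (3) gives $\mathbb E(q+nd^2)\le\gamma+8\sigma$. The choice $m=(\gamma+8\sigma)/\sigma^2$ therefore reduces the mean square error to $\sigma^2$. Start from $S=0$ with $2\sigma\ge1$, and halve $\sigma$ until it equals $\epsilon$. The total cost is

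$$
N\le M^2\Big(\frac{4\gamma}{3\epsilon^2}+\frac{17}{\epsilon}\Big). \tag{8}
$$

The quantum Fisher information cannot certify that this scaling is optimal, because it is unbounded at fixed mean photon number. Appendix C gives a global bound instead.

**Theorem 2.** *Any strategy with accuracy $\epsilon$ and cost at most $N$ on all unitary $T$ satisfies*

$$
N\ge M^2\Big(\frac{0.16}{\epsilon}-1\Big). \tag{9}
$$

Non-Gaussian probes, multiple passes and quantum memory can therefore improve on our scheme by at most a constant factor.

## IV. Realistic factors

We now consider photon loss and detector imperfections, and then compare with parity detection.

### A. Photon loss

Loss in the signal arms, before or after the sample, is part of $T$ and is covered by Theorem 1. Appendix D shows that the coefficient $\gamma(T)M^2$ cannot be lowered in any neighborhood of a process with $\|T\|<1$, even if the loss differs between modes.

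**Theorem 3.** *Let $G_0=1-T_0T_0^\dagger\ge g>0$, $\gamma_0=\gamma(T_0)$ and $0<\delta<1$. Any strategy with accuracy $\epsilon$ and cost at most $N$ on the ball $\|T-T_0\|\le\delta g/2$ satisfies*

$$
N\ge(1-\delta)\,\frac{\gamma_0M^2}{\epsilon^2}\Big[1-\Big(\frac{40\,\|G_0\|\,\epsilon}{\delta g\gamma_0}\Big)^2\Big]. \tag{10}
$$

To obtain Eq. (1), take $T_0=\sqrt{1-g}\,\mathbb 1$ with $g=\gamma/(1+\delta)$. Every $T$ in the ball has $\gamma(T)\le\gamma$, so

$$
N_{\rm opt}\ge\frac{1-\delta}{1+\delta}\,\frac{\gamma M^2}{\epsilon^2}\Big[1-\Big(\frac{80\epsilon}{\delta\gamma}\Big)^2\Big]. \tag{11}
$$

For $\gamma\ge320\epsilon$, the choice $\delta=1/2$ gives $N_{\rm opt}\ge\gamma M^2/(4\epsilon^2)$. For smaller $\gamma$, we have $\gamma/\epsilon^2<320/\epsilon$, and Eq. (9) gives $N_{\rm opt}\ge0.06M^2/\epsilon$ whenever $\epsilon\le0.1$. Together with Eq. (7), these bounds prove the first part of Eq. (1). The second part follows by taking $\delta=(\epsilon/\gamma)^{2/3}$ in Eq. (11) and $\delta=(\epsilon/\gamma)^{1/4}$ in Eq. (7).

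Heisenberg scaling thus lasts until $\epsilon\sim\gamma$. Beyond that point the cost is $\gamma$ times the value $M^2/\epsilon^2$ of coherent probing with heterodyne detection.

For $M=1$, the separate limits for phase [7] and transmissivity [8] each contribute $\gamma/(4N)$ to $\mathbb E|\tilde T-T|^2$. Equation (1) shows that the joint limit is $\gamma/N$. The asymptotic price of measurement incompatibility is therefore exactly a factor of two, for all probes and adaptive strategies. This agrees with the ratio $1/2$ listed in Table 1 of Ref. [10] for optimized single-mode probes and for two-mode Gaussian probes. It excludes the value $2/3$ listed there for optimized two-mode probes of fixed photon number.

### B. Imperfect output detection

As in Ref. [1], we model each detector by a beam splitter of transmissivity $\eta_{\rm d}$, whose other input carries $n_{\rm th}$ thermal photons. Both values are assumed to be calibrated. Put $\nu=(1-\eta_{\rm d})n_{\rm th}$, and let $\ell$ be the local-oscillator photon number after this beam splitter. For a signal amplitude $z$, the probability of no click is

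$$
\frac1{1+\nu}\exp\Big[-\frac{|\sqrt{\eta_{\rm d}}\,z+\sqrt\ell\,e^{i\phi}|^2}{1+\nu}\Big].
$$

Multiply each $y_j$ by $(1+\nu)^2/\sqrt{\eta_{\rm d}}$. Appendix A shows that the first bound in Eq. (4) is unchanged, while the second is multiplied by

$$
\Lambda=\frac{(1+\nu)^4(1+\nu/\ell)}{\eta_{\rm d}} .
$$

Using $\Lambda$ times as many pulses restores Eq. (5). Since every round has $\ell\ge\delta^2$, Theorem 1 holds with the right side of Eq. (7) multiplied by $\Lambda$ at $\ell=\delta^2$.

For a lossless process, Heisenberg scaling therefore survives any nonzero detector efficiency and any finite thermal noise. The mechanism is the familiar protection given by amplification before detection [23].

### C. Comparison with parity detection

Consider the rotation $\theta$ of Ref. [1] with uniform transmissivity $\eta=1-\gamma$, $0<\gamma<1$. The parity signal derived there is $(1+h+u)^{-1/2}$, where

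$$
h=2\eta\gamma\bar n,\qquad u=\Omega\cos^22\theta,\qquad \Omega=\eta^2\bar n^2+2\eta^2\bar n .
$$

Its Fisher information is

$$
F=\frac{4u(\Omega-u)}{(h+u)(1+h+u)^2}.
$$

We treat the two terms of $\Omega$ separately, using

$$
\frac{u}{(h+u)(1+h+u)^2}\le\frac1{16h},\qquad \frac{u(2\eta^2\bar n-u)}{h+u}\le\big(\sqrt{2\eta\bar n}-\sqrt h\big)^2 .
$$

For every pulse energy and working point this gives

$$
F\le\frac{\eta\bar n}{8\gamma}\big[1+64\gamma(1-\sqrt\gamma)^2\big].
$$

A small angular error $\delta\theta$ corresponds to $\epsilon^2=\eta\,\delta\theta^2$. By the Cramér–Rao bound, locally unbiased estimation from parity data needs

$$
N\ge\frac{8}{1+64\gamma(1-\sqrt\gamma)^2}\,\frac{\gamma}{\epsilon^2}.
$$

The prefactor is at least $8/5$ and tends to $8$ at small loss.

Our scheme with $M=1$, applied to one circular polarization, asymptotically needs only $\gamma/\epsilon^2$ photons. It is better at every nonzero loss, and it requires no prior knowledge of $\theta$ or $\eta$. With $M=2$ it returns all eight real parameters of the Jones matrix for $4\gamma/\epsilon^2$ photons. For $\gamma\le2\%$, this is less than the parity scheme needs for the angle alone. Unlike the parity scheme, ours uses a phase reference and feed-forward.

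## V. Conclusion

We have found the optimal photon cost of passive linear-optical QPT, up to an absolute constant for all losses and with the exact leading coefficient when loss dominates. Displaced TMSV probes, an adaptive nulling receiver and on–off detectors attain it, and imperfect detection costs only a constant factor.

The scheme assumes lossless idlers, ideal squeezers, and squeezed photon numbers $n$ of order $1/\epsilon$. In the lossless case, the constants of Eqs. (8) and (9) differ by a factor of about 100, and the best constant for Gaussian strategies remains open. We do not improve the local, lossless, one-parameter Fisher information, whose Gaussian optimum is already known [2,3].

## Appendix A: Moments of the click estimator

Put $\zeta=Ax$ and $z_j=r_j^\dagger\zeta$. Given $\alpha$, $\xi$ and the basis, the $y_j$ are independent. Detector $j$ clicks with probability $1-\exp(-|z_j+\sqrt\ell e^{i\phi_j}|^2)$. Averaging over the phase gives

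$$
\mathbb E[y|z]=\mu_\ell(z)=z\,e^{-\ell-|z|^2}\sum_{p\ge0}\frac{(\ell|z|^2)^p}{p!\,(p+1)!},\qquad
|\mu_\ell(z)|\le|z|,\qquad \mathbb E[|y|^2|z]\le1+\frac{|z|^2}{\ell}. \tag{A1}
$$

If $z$ is complex Gaussian with variance $\sigma$, termwise integration gives $\mathbb E[\mu_\ell(z)\bar z]=\sigma\kappa_\ell(\sigma)$, where

$$
\kappa_\ell(\sigma)=\frac{e^{-\ell/(1+\sigma)}}{(1+\sigma)^2},\qquad 0\le1-\kappa_\ell(\sigma)\le\ell+2\sigma . \tag{A2}
$$

*Mean.* Given $r_j$, the variable $z_j$ has variance $\sigma(r_j)=(m+n)\,r_j^\dagger AA^\dagger r_j$. When this is nonzero, $\mathbb E[\alpha|z_j]=mA^\dagger r_jz_j/\sigma(r_j)$. It follows that

$$
\mathbb E\tilde\Delta=Q^{1/2}BA,\qquad B=M\,\mathbb E_r\big[rr^\dagger\kappa_\ell(\sigma(r))\big].
$$

A uniformly random unit vector satisfies $M\,\mathbb E[rr^\dagger(r^\dagger Hr)]=(\operatorname{tr}H+H)/(M+1)$. Also $\|A\|_F^2\le(n+1)Md^2$ by Eq. (3), where $d=d(S,T)$. Equation (A2) therefore gives $0\le1-B\le\ell+4s$.

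The distribution of $r$ is invariant under phase changes in a left singular basis of $A$, so $B$ is diagonal in that basis. Hence $BA=AB'$ for a matrix $B'$ unitarily equivalent to $B$. Thus $\mathbb E\tilde\Delta=\Delta B'$, which proves the first bound in Eq. (4).

*Second moment.* Let $Y=\sum_jr_jy_j$ and $w=\sum_jr_j\mu_\ell(z_j)$. Conditional independence and Eq. (A1) give $\mathbb E[YY^\dagger|\alpha,\xi,\{r_j\}]\le1+H$, where

$$
H=\frac1\ell\sum_j|z_j|^2r_jr_j^\dagger+ww^\dagger\ge0,\qquad \operatorname{tr}H\le\frac2\ell\|\zeta\|^2 .
$$

The average of $H$ over bases commutes with every unitary that fixes $\zeta$. It has $\zeta$ as an eigenvector and is a multiple of the identity on $\zeta^\perp$. It is therefore at most $(2/\ell)(\zeta\zeta^\dagger+2\|\zeta\|^2/M)$, and

$$
\mathbb E\big[\|Q^{1/2}Y\|^2\,\big|\,\alpha,\xi\big]\le Mq+\frac2\ell\big(\|\Delta x\|^2+2q\|Ax\|^2\big).
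$$

Multiply by $\|\alpha\|^2/m^2$ and average. For any matrix $X$,

$$
\mathbb E\big[\|\alpha\|^2\|Xx\|^2\big]=m\,[M(m+n)+m]\,\|X\|_F^2\le2mM(m+n)\|X\|_F^2 .
$$

Equation (3) gives $\|\Delta\|_F^2+2q\|A\|_F^2\le3q(n+1)Md^2$. The second bound in Eq. (4) follows.

*Imperfect detectors.* Put $\ell'=\ell/(1+\nu)$ and $\vartheta^2=\eta_{\rm d}/(1+\nu)\le1$. The rescaled $y$ of Sec. IV B has conditional mean $\mu_{\ell'}(\vartheta z)/\vartheta$, whose modulus is at most $|z|$. The function $\kappa_\ell(\sigma)$ becomes $\kappa_{\ell'}(\vartheta^2\sigma)$, which obeys the same inequalities.

The click probability is at most the mean photon number $\nu+\ell+\eta_{\rm d}|z|^2$. Hence $\mathbb E[|y|^2|z]\le\Lambda(1+|z|^2/\ell)$, and the argument above applies with the extra factor $\Lambda$.

## Appendix B: Proof of Theorem 1

Set $\rho_0=\epsilon/(\delta\sqrt{1+22\delta})$ and $\rho_j=2^j\rho_0$. Let $J\ge0$ be the least integer with $\rho_J\ge1$. Put $S_J=0$, so that $d(S_J,T)\le\rho_J$.

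For $j=J,\dots,1$, run $K_j=\lceil24\ln(2^j/\delta)\rceil$ independent rounds with parameters $(S_j,\rho_j,1/20)$. Let $S_{j-1}$ be an output lying within $\rho_j/3$ of more than half of the outputs. If there is none, choose any output. Finally, run one round with parameters $(S_0,\rho_0,\delta)$ and return its result $\tilde T$.

Suppose $d(S_j,T)\le\rho_j$. By Eq. (5) and Markov's inequality, each output is farther than $\rho_j/6$ from $T$ with probability below $1/4$. By Hoeffding's inequality, more than half lie within $\rho_j/6$, except with probability $e^{-K_j/8}\le\delta^38^{-j}$. In that case a suitable output exists, and every suitable output lies within $\rho_j/3+\rho_j/6=\rho_{j-1}$ of $T$.

Say that stage $j$ fails if $d(S_{j-1},T)>\rho_{j-1}$. The first failure occurs at stage $j$ with probability at most $\delta^38^{-j}$. Each stage $i$ moves the estimate by at most $\rho_i$, so all later estimates then stay within $3\rho_j$ of $T$. Consequently

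$$
\mathbb E\,d(\tilde T,T)^2\le(1+13\delta)\delta^2\rho_0^2+\sum_{j\ge1}9\rho_j^2\,\delta^38^{-j}\le(1+22\delta)\delta^2\rho_0^2=\epsilon^2 .
$$

Similarly, $\mathbb E\,d(S_j,T)\le\rho_j+\sum_{i\ge1}3\rho_i\delta^38^{-i}\le2\rho_j$, and so $\mathbb E\,\gamma(S_j)\le\gamma(T)+4\rho_j$.

The bound (6) is affine in $\gamma(S)$. The final round therefore has mean cost at most

$$
M^2\big[(1+O(\delta))\,\gamma(T)/\epsilon^2+O(\delta^{-3}/\epsilon)\big].
$$

The earlier stages together cost

$$
\sum_{j\ge1}K_j\,O\!\Big(\frac{M^2\gamma(T)}{\rho_j^2}+\frac{M^2}{\rho_j}\Big)=O\!\Big(M^2\ln\frac1\delta\,\Big[\frac{\delta^2\gamma(T)}{\epsilon^2}+\frac\delta\epsilon\Big]\Big).
$$

Adding the two contributions proves Eq. (7). ∎

## Appendix C: Proof of Theorem 2

*A reduction for both lower bounds.* We use only the error and the cost averaged over a prior. We may project the estimate onto the contractions and round it to a finite set, with an arbitrarily small increase in error. We also purify the strategy, so that it consists of isometries followed by a finite measurement $\{E_\omega\}$.

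We may further assume a bounded photon number at every use. To see this, precede a use by an isometry that stores pulses with more than $K$ photons and sends vacuum instead. This does not affect earlier uses or increase the cost of that use, and it tends strongly to the identity as $K\to\infty$. Choose the cutoffs from the last use to the first. At each step the error and the later photon numbers are bounded observables, so dominated convergence makes the changes in their averages arbitrarily small.

*Expansion in representations.* Let $T=U$ be Haar distributed. The final state $\Psi(U)$ is a vector-valued polynomial in the entries of $U$. Expand

$$
f_\omega=E_\omega^{1/2}\Psi=\sum_\lambda f_{\omega\lambda}
$$

in matrix coefficients of the irreducible representations $U^\lambda$. Here $\lambda$ runs over partitions with at most $M$ rows. Let $c_{\omega\lambda}$ be the $L^2$ norm of $f_{\omega\lambda}$, and set it to zero for $\lambda\in\mathbb Z^M$ that are not partitions.

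The numbers $c_{\omega\lambda}^2$ form a probability distribution. Applying $-i\partial_\phi$ to $\Psi(e^{i\phi}U)$ inserts the photon-number operator at each use in turn. It also multiplies the $\lambda$ component by $|\lambda|$. Hence

$$
\sum_{\omega,\lambda}|\lambda|\,c_{\omega\lambda}^2\le N . \tag{C1}
$$

Take a scalar function $f_\lambda=\sqrt{D_\lambda}\operatorname{tr}(RU^\lambda)$, where $D_\lambda$ is the dimension. Its norm is $\|R\|_F$. By Pieri's rule, $U^\lambda\otimes U$ is the direct sum of those $U^{\lambda'}$ for which $\lambda'=\lambda+e_j$ is a partition, each occurring once. Let $P$ project onto one summand. Schur's lemma shows that its partial trace over the second factor is $D_{\lambda'}/D_\lambda$ times the identity.

For a contraction $X$, the $\lambda'$ component of $f_\lambda\operatorname{tr}(X^\dagger U)$ therefore has squared norm

$$
\frac{D_\lambda}{D_{\lambda'}}\|P(R\otimes X^\dagger)P\|_F^2\le\frac{D_\lambda}{D_{\lambda'}}\operatorname{tr}[P(RR^\dagger\otimes1)]=\|R\|_F^2 .
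$$

Summing over components extends this to vector-valued functions. By Cauchy–Schwarz,

$$
\Big|\int\|f_\omega\|^2\operatorname{tr}(X^\dagger U)\,dU\Big|\le\sum_{\lambda,j}c_{\omega\lambda}\,c_{\omega,\lambda+e_j}. \tag{C2}
$$

*The error bound.* The posterior mean $X_\omega$ of $U$ is a contraction, and the posterior squared Frobenius error is at least $M-\|X_\omega\|_F^2$. Applying Eq. (C2) with $X=X_\omega$ gives

$$
M\epsilon^2\ge M-\sum_{\omega,\lambda,j}c_{\omega\lambda}c_{\omega,\lambda+e_j}=\frac12\sum_{\omega,j}\sum_{\lambda\in\mathbb Z^M}(c_{\omega,\lambda+e_j}-c_{\omega\lambda})^2 .
$$

Hardy's inequality [24] states that $\sum_{p\ge1}(u_p-u_{p-1})^2\ge\frac14\sum_{p\ge1}u_p^2/p^2$ when $u_0=0$. Apply it in direction $j$ with $p_j=\lambda_j-\lambda_{j+1}+1$, where $\lambda_{M+1}=0$. Writing $\bar p_j$ for the mean of $p_j$, Jensen's inequality gives

$$
M\epsilon^2\ge\frac18\sum_j\bar p_j^{\,-2}.
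$$

Since $\sum_jjp_j=|\lambda|+M(M+1)/2$, Eq. (C1) implies $\sum_jj\bar p_j\le N+M^2$. Hölder's inequality now yields

$$
\sum_j\bar p_j^{\,-2}\ge\frac{(\sum_jj^{2/3})^3}{(\sum_jj\bar p_j)^2}\ge\frac{27M^5}{125(N+M^2)^2}.
$$

Thus $\epsilon\ge\sqrt{0.027}\,M^2/(N+M^2)$, which implies Eq. (9). ∎

## Appendix D: Proof of Theorem 3

Use the reduction of Appendix C, and choose an output basis in which $G_0=\operatorname{diag}(g_j)$. On the stated ball, $\|T\|<1$ and $(1-\delta)G_0\le G\le(1+\delta)G_0$. Let $\partial_{jk}$ be the Wirtinger derivative with respect to $T_{jk}$.

*Information carried by one photon.* Put $|\alpha)=e^{\sum_k\alpha_k\hat a_k^\dagger}|0\rangle$ and $D=(1-T^\dagger T)^{1/2}$. The process $\mathcal E$ has the dilation $V|\alpha)=|T\alpha)_b|D\alpha)_e$, so

$$
\mathcal E\big(|\alpha)(\beta|\big)=e^{\beta^\dagger(1-T^\dagger T)\alpha}\,|T\alpha)(T\beta| .
$$

The derivative $\partial_{jk}$ multiplies this expression on the left by $\alpha_k[\hat b_j^\dagger-\overline{(T\beta)_j}]$. Define $\hat f=\hat b-TD^{-1}\hat e$. Then $\hat f_jV=0$ and

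$$
[\hat f_j,\hat f_j^\dagger]=(1+TD^{-2}T^\dagger)_{jj}=(G^{-1})_{jj}.
$$

With $K=\hat f_j^\dagger V\hat a_k$, we obtain

$$
\partial_{jk}\mathcal E(\varrho)=\operatorname{tr}_e(K\varrho V^\dagger),\qquad V^\dagger K=0,\qquad K^\dagger K=(G^{-1})_{jj}\,\hat a_k^\dagger\hat a_k .
$$

Comparing Taylor coefficients in $\alpha$ and $\bar\beta$ shows that the first identity holds for all $\varrho$ of bounded photon number.

Let $\Psi$ be the final state of the dilated strategy. Let $\Phi_i$ be the vector obtained by replacing $V$ with $K$ at use $i$. The $\Phi_i$ are mutually orthogonal: in the inner product of two of them, the later isometries cancel and leave a factor $V^\dagger K=0$.

The outcome probabilities obey $\partial_{jk}p_\omega=\langle\Psi|E_\omega|\sum_i\Phi_i\rangle$. By Cauchy–Schwarz,

$$
\sum_\omega\frac{|\partial_{jk}p_\omega|^2}{p_\omega}\le\sum_i\|\Phi_i\|^2=(G^{-1})_{jj}N_k\le\frac{N_k}{(1-\delta)g_j}, \tag{D1}
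$$

where $N_k$ is the total mean photon number entering input mode $k$.

*The prior.* Let $Z$ have independent standard complex Gaussian entries, with density $\varphi$. A real $M\times M$ standard Gaussian matrix has mean operator norm at most $2\sqrt M$ [25]. Hence $\mathbb E\|Z\|\le2\sqrt{2M}$, and $\|Z\|\le6\sqrt M$ with probability at least $1/2$.

Define

$$
\chi(Z)=\min\{1,\max\{0,\,6\sqrt M+1-\|Z\|\}\}.
$$

This function is 1-Lipschitz in Frobenius norm, so $\|2\partial\chi\|_F\le1$ almost everywhere. The normalized density $\varpi\propto\chi^2\varphi$ is supported in $\|Z\|\le7\sqrt M$ and satisfies

$$
\int\frac{\|\partial\varpi\|_F^2}{\varpi}\le2\,\mathbb E\|2\partial\chi-\chi\bar Z\|_F^2\le2(1+M)^2\le8M^2 .
$$

Rescale by $T=T_0+\delta gZ/(14\sqrt M)$. The resulting prior, also denoted $\varpi$, is Lipschitz and supported in the stated ball, with

$$
I\equiv\int\frac{\|\partial\varpi\|_F^2}{\varpi}\,dT\le\frac{1568M^3}{\delta^2g^2}.
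$$

*The van Trees step.* Put $P_\omega=\varpi p_\omega$. Integration by parts gives

$$
M^2\gamma_0=\sum_{j,k}g_j=\sum_{\omega,j,k}\int g_j\,(\tilde T_\omega-T)_{jk}\,\partial_{jk}P_\omega\,dT .
$$

Apply Cauchy–Schwarz with weight $P_\omega$. The cross terms between $\partial\varpi$ and $\partial p_\omega$ vanish because $\sum_\omega\partial_{jk}p_\omega=0$. Using Eq. (D1), we find

$$
M^4\gamma_0^2\le M\epsilon^2\Big[\frac{M\gamma_0N}{1-\delta}+\|G_0\|^2I\Big].
$$

Rearranging, with $1568<40^2$, gives Eq. (10). ∎
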